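\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem{coralph}[thmalph]{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defalph}[thmalph]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}^{2}_{\mathbb{C}}}
\newcommand{\pd}{\check{\mathbb{P}}^{2}_{\mathbb{C}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\GF}{\mathcal{G}_{\mathcal{F}}}
\newcommand{\pref}{\mathscr{F}}
\newcommand{\IF}{\mathrm{I}_{\mathcal{F}}}
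\newcommand{\dd}{\mathrm{d}}
\newcommand{\Leg}{\operatorname{Leg}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ini}{\operatorname{in}}

\begin{document}
\title[Convex pre-foliations on $\pp$]{Convex pre-foliations on $\pp$ and the flatness of their Legendre transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every convex pre-foliation on $\pp$, of any degree and co-degree, has a flat Legendre transform (dual web). In particular, the dual web of every convex foliation is flat. This removes the reducedness hypothesis from theorems of Mar\'{\i}n--Pereira and of Bedrouni. The main step is a structure theorem: a convex foliation of degree $n\geq2$ is reduced convex, or homogeneous, or linearly conjugate to the foliation defined by $y^n\dd x+x^n(x\dd y-y\dd x)$. We also solve a problem of Bedrouni: if $\F$ is reduced convex of degree $n\geq 2$ and $\ell$ is a non-invariant line, then the dual web of $\ell\boxtimes\F$ is flat if and only if $\ell$ passes through $n$ singular points of $\F$.
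\end{abstract}

\maketitle

\section*{Introduction}

This article pursues the study of webs dual to convex foliations, begun by \textsc{Mar\'{\i}n} and \textsc{Pereira} \cite{MP13} and extended to pre-foliations by \textsc{Bedrouni} \cite{Bed23}. Our terminology is that of \cite{BM18,Bed23}; the notions needed in the proofs are recalled in \S\ref{sec:reminders}.

\begin{defalph}[\cite{MP13,Bed23}]
Let $\F$ be a holomorphic foliation of degree $n\geq1$ on $\pp$. It is {\sl convex} if those of its leaves which are not lines are free of inflection points, and {\sl reduced convex} if moreover it has $3n$ invariant lines. A {\sl pre-foliation} $\pref=\Cc\boxtimes\F$ of co-degree $k\geq0$ and degree $d=n+k$ consists of $\F$ and a reduced curve $\Cc$ of degree $k$. It is {\sl convex} (resp. {\sl reduced convex}) if $\F$ is so and $\Cc$ is $\F$-invariant.
\end{defalph}

Suppose that $\Cc=\{f=0\}$ and that $\F$ is defined by $A\,\dd x+B\,\dd y$. Give the line $\{y=px-q\}$ the coordinates $(p,q)\in\pd$. The {\sl \textsc{Legendre} transform}, or {\sl dual web}, of $\pref$ is the $d$-web $\Leg\pref$ on $\pd$ with equation
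\[
f(x,px-q)\,\big(A(x,px-q)+pB(x,px-q)\big)=0,\qquad x=\frac{\dd q}{\dd p}.
\]
A web is {\sl flat} if its curvature vanishes identically.

For a convex foliation ($k=0$), the dual web is known to be flat in the reduced convex case \cite[Theorem~4.2]{MP13}, in degree three \cite{BFM14}, and in the homogeneous case \cite[Corollary~3.4]{BM18}. \textsc{Bedrouni} proved flatness for reduced convex and for homogeneous convex pre-foliations of co-degree one \cite[Theorem~E and Corollary~D]{Bed23}. He then allowed $\Cc$ to consist of several invariant lines \cite{Bed24a}, and finally treated all reduced convex pre-foliations \cite{Bed24b}. Products of several reduced convex foliations are considered in \cite{PF24,Bed26}. For a general convex pre-foliation, the criterion of \cite{Bed24b} leaves open the behaviour of the curvature along the lines dual to the singularities of $\F$ of multiplicity $\geq2$ and to the non-radial singularities of $\F$ at which $\Cc$ is singular. To our knowledge, the following question was open even for $k=0$, in every degree $d\geq4$.

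\begin{problem}
{\sl Is the dual web of every convex pre-foliation on $\pp$ flat?}
\end{problem}

We answer it in \S\ref{sec:flat}.

\begin{thmalph}\label{thm:flat}
{\sl Let $\pref$ be a convex pre-foliation of degree $d\geq3$ and arbitrary co-degree on $\pp$. Then the $d$-web $\Leg\pref$ is flat. In particular, every convex foliation of degree at least $3$ has a flat dual web.}
\end{thmalph}

The difficulty lies in the degenerate singularities of $\F$. We show in \S\S\ref{sec:multiple}--\ref{sec:classification} that they occur in two situations only. Recall that a foliation of degree $n$ is {\sl homogeneous} if, in some affine chart, it is defined by a $1$-form whose coefficients are coprime homogeneous polynomials of degree $n$. Denote by $\F_1^n$ the convex foliation defined by
\[
y^n\dd x+x^n(x\dd y-y\dd x).
\]

\begin{thmalph}\label{thm:class}
{\sl A convex foliation of degree $n\geq2$ on $\pp$ is reduced convex, or homogeneous, or linearly conjugate to $\F_1^n$.}
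\end{thmalph}

For $n=2$ and $n=3$ this is contained in the classifications of \cite[Proposition~7.4]{FP15} and \cite{BM21a}. In degree $4$ (resp. $5$), \textsc{Bedrouni} and \textsc{Mar\'{\i}n} showed that up to conjugation there are five (resp. fourteen) homogeneous convex foliations and two reduced convex ones \cite{BM20,BM21b}. The three classes of Theorem~\ref{thm:class} being disjoint, we obtain:

\begin{coralph}
{\sl Up to automorphism of $\pp$, there are exactly $8$ convex foliations of degree $4$ and exactly $17$ of degree $5$.}
\end{coralph}

We do not classify the reduced convex foliations themselves \cite[Problem~9.1]{MP13}; none of our proofs needs such a classification. For non-invariant lines, \textsc{Bedrouni} raised the following question.

\begin{problem}[{\cite[Problem~2]{Bed23}}]\label{pb:line}
{\sl Given a reduced convex foliation $\F$ of degree at least $2$, which non-invariant lines $\ell$ make $\Leg(\ell\boxtimes\F)$ flat?}
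\end{problem}

Propositions~F and~G of \cite{Bed23} deal with the \textsc{Fermat} foliations and with the \textsc{Hesse} foliation of degree~$4$. In \S\ref{sec:line} we solve Problem~\ref{pb:line} for all convex foliations. We leave aside the case where $\F$ is homogeneous and $\ell$ passes through the origin, which is settled in \cite[Corollary~3.22]{Bed23}.

\begin{thmalph}\label{thm:line}
{\sl Let $\F$ be a convex foliation of degree $n\geq2$ and let $\ell$ be a non-invariant line. If $\F$ is homogeneous, assume that $\ell$ avoids the origin. Then $\Leg(\ell\boxtimes\F)$ is flat if and only if $\F$ is reduced convex and $\ell$ passes through $n$ singular points of $\F$.}
\end{thmalph}

\begin{coralph}\label{cor:line}
{\sl Let $\F$ be reduced convex of degree $n\geq2$. The non-invariant lines $\ell$ for which $\Leg(\ell\boxtimes\F)$ is flat are in bijection with the points lying on exactly $n$ invariant lines.}
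\end{coralph}

From the multiple points of the classical arrangements which occur in \cite{MP13}, one reads off the number of these lines. It is $3$, $4$ and $0$ for the \textsc{Fermat} foliations of degree $2$, $3$ and $\geq4$ respectively. It is $9$ for the \textsc{Hesse} foliation of degree $4$, $6$ for the \textsc{Hilbert} modular foliation of degree $5$, and $0$ for the \textsc{Hesse} foliation of degree $7$.

\section{Reminders on the inflection divisor and on the curvature of a web}\label{sec:reminders}

Let $\F$ be a foliation of degree $n\geq1$, given in an affine chart by $\omega=A\,\dd x+B\,\dd y$ with $\gcd(A,B)=1$. Put
\[
X=B\partial_x-A\partial_y,\qquad g=-A/B,\qquad T(g)=g_x+gg_y,
\]
so that $y'=g$ and $y''=T(g)$ along the leaves. The polynomial
\begin{equation}\label{eq:I}
I=I(\omega)=B^3\,T(g)=A\,X(B)-B\,X(A)
\end{equation}
is an affine equation of the {\sl inflection divisor} $\IF$. This divisor has degree $3n$ and contains every invariant line \cite{Per01}. The foliation is convex exactly when all the components of $\IF$ are invariant lines. We write $m_L\geq0$ for the multiplicity of a line $L$ in $\IF$, and we call $L$ {\sl multiple} if $m_L\geq2$.

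The last expression in \eqref{eq:I} makes sense for any polynomial $1$-form, and $I(H\omega)=H^3I(\omega)$. If $A$ and $B$ are homogeneous of degree $\nu\geq1$, \textsc{Euler}'s identity gives
\begin{equation}\label{eq:Ihom}
I(\omega)=-\tfrac1\nu\,(xA+yB)(A_xB_y-A_yB_x).
\end{equation}
If they are also coprime, the two factors give the $\nu+1$ fixed points and the $2\nu-2$ critical points, counted with multiplicity, of the rational map $G(t)=-A(1,t)/B(1,t)$.

We will use the following standard facts.
\begin{itemize}
\item[($\mathfrak a$)] A non-invariant line has $n$ tangency points with $\F$, counted with multiplicity; the singular points on the line are among them. Two invariant lines meet at a singular point. If $L=\{y=0\}$ is invariant and $s\in L$, put $\mu(L,s)=\ord_sB(x,0)$. This number is positive exactly when $s$ is singular, and $\sum_{s\in L}\mu(L,s)=n+1$.
\item[($\mathfrak b$)] Let $s=(0,0)$ be singular and let $\omega_\nu=A_\nu\dd x+B_\nu\dd y$ be the homogeneous part of lowest degree of $\omega$; one has $1\leq\nu\leq n$. The equation of any invariant line through $s$ divides $xA_\nu+yB_\nu$. Moreover $\mult_s\IF\geq3\nu-1\geq2$, and $I(\omega_\nu)$ is the tangent cone of $\IF$ at $s$ whenever it is not zero. The point $s$ is {\sl non-degenerate} if the linear part of $X$ is invertible, and {\sl radial} if this linear part is a non-zero multiple of the identity. The line dual to $s$ is denoted by $\check s$.
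\item[($\mathfrak c$)] The {\sl polar} $\Pi_t$ of a point $t$ is the divisor of tangency between $\F$ and the pencil of lines through $t$. It has degree $n+1$. Its affine equation is $xA+yB$ for $t=(0,0)$, $A$ for $t=[1:0:0]$, and $B$ for $t=[0:1:0]$.
\item[($\mathfrak d$)] The \textsc{Gauss} map $\GF$, which sends a regular point to the tangent line of its leaf, is $(p,q)=(g,xg-y)$. Its Jacobian is $-T(g)$. Outside $\IF$ it is a local biholomorphism, and the tangency of $\F$ with the tangent line is simple.
\item[($\mathfrak e$)] The singularities of a reduced convex foliation are non-degenerate \cite[Lemma~6.8]{BM18}.
\end{itemize}

Now let $\W$ be a $d$-web, given locally by the forms $\check\omega_i=\dd q-x_i\,\dd p$, $1\leq i\leq d$. For each triple $\{r,s,t\}$ there is a unique $1$-form $\eta_{rst}$ satisfying
\[
\dd\big((x_s-x_t)\check\omega_r\big)=\eta_{rst}\wedge(x_s-x_t)\check\omega_r
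\]
and the two relations obtained by permuting the indices. The {\sl curvature} of $\W$ is $K(\W)=\sum\dd\eta_{rst}$, summed over all triples. It is a meromorphic $2$-form which does not depend on the coordinates, \emph{see} \cite{MP13}. The next lemma rearranges the formula of \cite[Lemma~2.8]{BM22} so that foliations by lines hardly contribute. Put
\[
\kappa_i=\partial_px_i+x_i\partial_qx_i,\qquad
e_1(i)=\sum_{j\neq i}\frac1{x_i-x_j},\qquad
e_2(i)=\sum_{\substack{j<l\\ j,l\neq i}}\frac1{(x_i-x_j)(x_i-x_l)}.
\]
Thus $\kappa_i$ is the derivative of the slope $x_i$ along the leaves of $\check\omega_i$.

\begin{lem}\label{lem:K}
{\sl With $\sigma=x_1+\dots+x_d$ and $\theta_i=\kappa_i\big((d-2)e_1(i)\,\dd p+e_2(i)\,\check\omega_i\big)$, one has}
\[
K(\W)=\binom{d-1}{2}\,\dd(\partial_q\sigma\,\dd p)-\sum_{i=1}^d\dd\theta_i.
\]
\end{lem}

\begin{proof}
Put $u_i=\partial_qx_i$ and $D_i=\partial_p+x_i\partial_q$. Since $\dd\check\omega_r=u_r\,\dd p\wedge\check\omega_r$, the form $\eta_{123}$ is characterized by $\eta_{123}(D_1)=u_1+D_1\log(x_2-x_3)$ and the two similar relations. We have $D_1x_j=\kappa_j+(x_1-x_j)u_j$ and $\check\omega_j(D_1)=x_1-x_j$. Hence these relations are satisfied by
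\[
(u_1+u_2+u_3)\,\dd p+\sum_{i<j}\Big(\dd\log(x_i-x_j)-\frac{\kappa_i-\kappa_j}{x_i-x_j}\,\dd p\Big)-\sum_{i}\frac{\kappa_i\,\check\omega_i}{\prod_{j\neq i}(x_i-x_j)},
\]
where the indices run over $\{1,2,3\}$. It remains to sum over all triples and to differentiate.
\end{proof}

\section{Multiple lines of the inflection divisor of a convex foliation}\label{sec:multiple}

In this section $\F$ is convex of degree $n\geq2$. We show that a multiple line carries at most two singular points, and we describe one of them.

\begin{lem}\label{lem:focus}
{\sl Let $L$ be a multiple line. There is a unique point $o\in L$ such that $\Pi_o$ contains $L$ at least twice. This point is singular.}
\end{lem}

\begin{proof}
Take $L=\{y=0\}$ and write $g=a(x)y+O(y^2)$, with $a$ rational. Then $T(g)=(a'+a^2)y+O(y^2)$, so $a'+a^2=0$. Therefore $a=0$ or $a=1/(x-x_0)$. The polar of $[1:0:0]$ contains $2L$ exactly in the first case. The polar of $(x_0,0)$, with equation $B\,(y-(x-x_0)g)$, contains $2L$ exactly in the second. Finally, the polar of a regular point is smooth at that point.
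\end{proof}

We call $o$ the {\sl focus} of $L$. If $L=\{y=0\}$ and $o=[1:0:0]$, then $y^2$ divides $A$.

We will degenerate $\F$ by means of weights, in the spirit of the degenerations to homogeneous foliations used in \cite{BM18}. Given rational numbers $\alpha\geq0$ and $\beta>0$, give $x$ and $\dd x$ the weight $\alpha$, and $y$ and $\dd y$ the weight $\beta$. For a non-zero polynomial or polynomial $1$-form $h$, let $v(h)$ be the lowest weight occurring in $h$, and let $\ini h$ be the part of that weight. Both notions extend multiplicatively to rational functions. By \eqref{eq:I}, $\ini I=I(\ini\omega)$ whenever $I(\ini\omega)\neq0$.

Convexity means that $I$ is a product of affine functions. It is used through the following consequence.
\begin{itemize}
\item[($\star$)] {\sl If $\alpha,\beta>0$ and $\alpha\neq\beta$, then $\ini I$ is a monomial. If $\alpha>\beta$, its degree in $x$ is the multiplicity of $\{x=0\}$ in $\IF$.}
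\end{itemize}

\begin{lem}\label{lem:weight}
{\sl Put $R=\C[x,y,y^{-1}]$ and suppose that $\ini\omega=B_0\,\dd y$. Then there is a weighted homogeneous $\widehat A\in R$ such that
\[
\ini I=B_0^3\,\partial_x\big(\widehat A/B_0\big).
\]
In particular $B_0$ divides $\ini I$ in $R$. Hence $B_0$ is a monomial if $\alpha>0$ and $\alpha\neq\beta$.}
\end{lem}

\begin{proof}
The hypothesis says that $v(g)>\beta-\alpha$. Let $g^*\in R$ be such that $\delta=g-g^*$ satisfies $v(\delta)\geq v(g)$. Then
\begin{equation}\label{eq:Tdelta}
T(g)=T(g^*)+\delta_x+(\delta g_y+g^*\delta_y),\qquad v(\delta g_y+g^*\delta_y)>v(\delta)-\alpha.
\end{equation}
Since $B\delta\in R$, we have $B_0\ini\delta\in R$. Start from $g^*=0$, and replace $g^*$ by $g^*+\ini\delta$ as long as $\ini\delta\in R$. Each step increases $v(\delta)$, and the weights form a discrete set.

If we reach $\delta=0$ or $v(\delta)-\alpha>v(T(g))$, then $\ini T(g)=\ini T(g^*)\in R$. Otherwise we stop with $\ini\delta\notin R$. The denominator of $\ini\delta$ then has an irreducible factor involving $x$, so $\partial_x\ini\delta\notin R$. By \eqref{eq:Tdelta}, $\ini T(g)$ belongs either to $R$ or to $\partial_x\ini\delta+R$.

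Every element of $R$ has a primitive in $R$ with respect to $x$. So in all cases $\ini T(g)=\partial_x(\widehat A/B_0)$ with $\widehat A\in R$ weighted homogeneous. The last assertion follows from ($\star$).
\end{proof}

\begin{lem}\label{lem:onepole}
{\sl If the derivative of a rational function $\varrho(t)$ has no zero in $\C$, then $\varrho$ has at most one pole in $\C$.}
\end{lem}

\begin{proof}
Suppose that $\varrho$ has $r\geq1$ poles $t_i\in\C$, of orders $l_i$. Then $\varrho'=c\prod(t-t_i)^{-l_i-1}$. So $\varrho$ is finite at infinity and takes its value there with multiplicity $\sum l_i+r-1$. As $\deg\varrho=\sum l_i$, we get $r=1$.
\end{proof}

\begin{pro}\label{pro:types}
{\sl Let $L$ be a multiple line and let $s\in L$ be a singular point other than the focus, of multiplicity $\nu$. Then $\mu(L,s)=\nu$, and $s$ is of one of the following types.
\begin{itemize}
\item[(I)] One has $\mult_s\IF=3\nu-1$. At least three invariant lines pass through $s$, and at least two of them are multiple.
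\item[(II)] Exactly two invariant lines $L$ and $L'$ pass through $s$, and $2\nu-1\leq m_{L'}\leq3\nu-2$. In coordinates where $L=\{y=0\}$ and $L'=\{x=0\}$, one has $\omega_\nu=c\,x^\nu\dd y$.
\end{itemize}
In both cases $\mult_s\IF-m_L\leq3\mu(L,s)-2$.}
\end{pro}

\begin{proof}
Take $s=(0,0)$, $L=\{y=0\}$ and the focus at $[1:0:0]$. Then $y^2$ divides $A$, and we may assume that $B(x,0)=x^\mu+O(x^{\mu+1})$, where $\mu=\mu(L,s)$.

\smallskip
\textbf{\textit{1.}} We first show that $\ini\omega=x^\mu\dd y$ whenever $\beta>\alpha>0$. This holds when $\beta/\alpha$ is large. Suppose that it fails for some ratio greater than $1$. Let $b/a$ be the largest such ratio, written in lowest terms, so that $b>a\geq1$. For $\beta/\alpha=b/a$ we have
\[
\ini\omega=x^\mu\Big(Q(u)\,\dd y-P(u)\,\frac yx\,\dd x\Big),\qquad u=\frac{y^a}{x^b},
\]
where $P,Q$ are polynomials, $P(0)=0$, $Q(0)=1$ and $(P,Q)\neq(0,1)$. By Lemma~\ref{lem:weight}, $P\neq0$. With $h=P/Q$, we find
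\[
I(\ini\omega)=x^{3\mu-2}y\,S(u),\qquad S=Q^3\Lambda,\qquad \Lambda=h^2-h+uh'\,(ah-b).
\]
If $h\sim cu^N$ at $0$, then $S\sim-(1+bN)cu^N$ at $0$. Hence $S\neq0$, and by ($\star$) it is a monomial, of degree $N\leq\deg P$.

Now look at $u=\infty$. Write $\pi=\deg P\geq1$ and $\chi=\deg Q$. There are four possibilities, in which $c\neq0$ and $j\geq1$:
\[
\begin{array}{lll}
h\sim cu^{j}: & \Lambda\sim(1+aj)c^2u^{2j}, & \deg S=2\pi+\chi;\\[2pt]
h\sim cu^{-j}: & \Lambda\sim(bj-1)cu^{-j}, & \deg S=\pi+2\chi;\\[2pt]
h\to c\neq1: & \Lambda\to c(c-1), & \deg S=3\pi;\\[2pt]
h-1\sim cu^{-j}: & \Lambda\sim\big(1+(b-a)j\big)cu^{-j},\quad & \deg S=3\pi-j\geq2\pi.
\end{array}
\]
None of the leading coefficients vanishes, because $b>a\geq1$. In each case $\deg S>\deg P$, a contradiction.

Letting $\beta/\alpha$ tend to $1$, we obtain $\nu=\mu$ and $B_\nu(x,0)=x^\nu$.

\smallskip
\textbf{\textit{2.}} Assume that $A_\nu\neq0$. Write $\omega_\nu=H\,(A'\dd x+B'\dd y)$ with $A',B'$ coprime. The map $G=-A'(1,t)/B'(1,t)$ is not constant and has a multiple zero at $t=0$, so $\deg G\geq2$. By \eqref{eq:Ihom}, $I(\omega_\nu)\neq0$. It is therefore the tangent cone of $\IF$, and $\mult_s\IF=3\nu-1$. By convexity, its linear factors are the invariant lines through $s$, with their multiplicities in $\IF$.

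The map $G$ has a critical point $t_1\neq0$ in $\mathbb P^1_\C$. The line of slope $t_1$ through $s$ is invariant, so its equation divides $H\,(xA'+yB')$. By \eqref{eq:Ihom} this line is multiple.

Next, $G$ has at least three fixed points counted with multiplicity, and a critical fixed point counts only once. Hence the fixed and the critical points of $G$ cannot all lie in $\{0,t_1\}$, and a third invariant line passes through $s$. Thus $s$ is of type (I).

\smallskip
\textbf{\textit{3.}} Assume that $A_\nu=0$. We claim that {\sl if a line $L'$ occurs in $B_\nu$ with multiplicity $j\geq1$, then $m_{L'}<3j$}. After a substitution $x\mapsto x+cy$, we have $L'=\{x=0\}$. Suppose that $m_{L'}\geq3j$, and take $\beta=1$ and $\alpha>1$. The weights $\alpha$ for which $\ini\omega$ is a constant multiple of $x^jy^{\nu-j}\dd y$ form an interval $(1,\alpha_0)$, with $1<\alpha_0\leq\infty$.

For all but finitely many $\alpha$ in this interval, $\ini A$ is a monomial; let $i$ be its degree in $x$. If $i<j$, then $\partial_x\ini g\neq0$. Since $v(gg_y)>v(g)-\alpha$, this gives $\ini T(g)=\partial_x\ini g$. Then $\ini I$ has degree $2j+i-1<3j$ in $x$, contrary to ($\star$). So $i\geq j$.

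If $\alpha_0=\infty$, taking $\alpha$ large shows that $x^j$ divides both $A$ and $B$, which is absurd. If $\alpha_0<\infty$, the continuous function $v(A\,\dd x)-v(B\,\dd y)$ of $\alpha$ is positive on $(1,\alpha_0)$, with slopes $i+1-j>0$. It is therefore positive at $\alpha_0$. For that weight $\ini\omega=B_0\,\dd y$, and $B_0$ is not a monomial by the definition of $\alpha_0$. This contradicts Lemma~\ref{lem:weight} and proves the claim.

Now apply Lemma~\ref{lem:weight} with $\alpha=\beta=1$. The tangent cone $I_0$ of $\IF$ satisfies
\[
I_0(t,1)=B_\nu(t,1)^3\varrho'(t),\qquad \varrho(t)=\widehat A(t,1)/B_\nu(t,1).
\]
By ($\mathfrak b$), every root of $I_0(t,1)$ is a root of $B_\nu(t,1)$. By the claim, every root of $B_\nu(t,1)$ is a pole of $\varrho'$. So $\varrho'$ has no zero in $\C$, and by Lemma~\ref{lem:onepole} the polynomial $B_\nu(t,1)$, of degree $\nu$, has a single root. We may thus assume that $B_\nu=x^\nu$. The pole of $\varrho$ at $0$ has an order $l$ with $1\leq l\leq\nu$, and $L'=\{x=0\}$ has multiplicity $3\nu-l-1$. Thus $s$ is of type (II).

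The final inequality is clear for both types.
\end{proof}

\begin{cor}\label{cor:two}
{\sl A multiple line contains at most one singular point besides its focus.}
\end{cor}

\begin{proof}
Take $L=\{y=0\}$ with its focus at infinity, and put $b(x)=B(x,0)$. For $(\alpha,\beta)=(0,1)$ we have $\ini\omega=b\,\dd y$. Lemma~\ref{lem:weight} gives
\[
(I/y^{m_L})\big|_{y=0}=b^3\varrho'
\]
for some rational function $\varrho(x)$. The left-hand side vanishes only where $L$ meets another invariant line, hence only at roots of $b$. At a root $s$ of $b$, its order is $\mult_s\IF-m_L$, which is less than $3\ord_sb$ by Proposition~\ref{pro:types}. So $\varrho'$ has no zero in $\C$ and has a pole at every root of $b$. We conclude by Lemma~\ref{lem:onepole}.
\end{proof}

\section{Convex foliations whose inflection divisor is not reduced}\label{sec:classification}

In this section we prove Theorem~\ref{thm:class}. Foliations with very few singular points are handled by a topological argument.

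\begin{lem}\label{lem:top}
{\sl Let $\F$ be a convex foliation of degree $n$ with $r\leq3$ singular points, not collinear if $r=3$. Then the curve $\bigcup_{s\in\Sing\F}\Pi_s$ has exactly $r$ irreducible components. If $r=1$, then $n=1$.}
\end{lem}

\begin{proof}
Put $U=\pp\setminus\bigcup\Pi_s$ and $V=\pd\setminus\bigcup\check s\simeq(\C^*)^{r-1}\times\C^{3-r}$. The set $U$ consists of the regular points whose tangent line belongs to $V$. Every invariant line contains a singular point, so $U$ does not meet $\IF$.

By ($\mathfrak a$) and ($\mathfrak d$), $\GF\colon U\to V$ is a local biholomorphism whose fibres all have $n$ points. It is therefore a connected covering of degree $n$, and $\pi_1(U)$ has index $n$ in $\mathbb Z^{r-1}$. In particular $n=1$ if $r=1$, and $b_1(U)=r-1$. Finally, the complement of a plane curve with $c$ irreducible components has first \textsc{Betti} number $c-1$.
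\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Assume that $\F$ is not reduced convex, so that it has a multiple line. By ($\mathfrak b$), every singular point lies on a multiple line or on two invariant lines.

Suppose that every multiple line has its focus as only singular point. Then all the invariant lines pass through the focus $o$ of one multiple line. A singular point other than $o$ would lie on a single invariant line, which would be multiple and would contain two singular points. Hence $\Sing\F=\{o\}$, and $n=1$ by Lemma~\ref{lem:top}.

So some multiple line $L$ has a singular point $s$ other than its focus $o$. We distinguish two cases.

\smallskip
\textbf{\textit{1.}} {\sl We can choose $s$ of type} (I). Let $L_1\neq L$ be a multiple line through $s$. Since $\mult_s\IF=3\nu-1<3n$, some invariant line $M$ avoids $s$. By Corollary~\ref{cor:two}, it passes through the second singular point of $L$ and through that of $L_1$. So $M$ is unique, and $m_M=3(n-\nu)+1$.

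The invariant lines through $s$ cut out at least three singular points on $M$. Hence $M$ is not multiple, and $\nu=n$. Take $s$ as origin and the invariant line $M$ as line at infinity. The coefficients of $\omega$ then have degree at most $n$ and order at least $n$, so $\F$ is homogeneous.

\smallskip
\textbf{\textit{2.}} {\sl On every multiple line, a singular point other than the focus is of type} (II). Let $L'$ be the second invariant line through $s$. By Corollary~\ref{cor:two}, all the invariant lines other than $L'$ pass through $o$. Call them $M_1=L,M_2,\dots,M_r$, and put $t_i=M_i\cap L'$. We claim that
\[
\Sing\F=\{o,t_1,\dots,t_r\}.
\]
Any other singular point $t$ lies on just one invariant line, which is multiple. By Corollary~\ref{cor:two} this line is $L'$, and by Proposition~\ref{pro:types} the point $t$ is its focus. Then $s$ is of type (II) on both $L$ and $L'$. This is impossible, since $\omega_\nu$ cannot be proportional to both $x^\nu\dd y$ and $y^\nu\dd x$.

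\smallskip
\textbf{\textit{2.1.}} Suppose that $r=1$. Take $L=\{y=0\}$, $L'=\{x=0\}$ and $o=[1:0:0]$. By Lemma~\ref{lem:top}, $\Pi_o$ and $\Pi_s$ are supported on $L\cup L'$. So $A$ and $xA+yB$ are monomials of degree $n+1$.

Since $B_\nu=cx^\nu$, we get $\nu=n$ and $xA+yB=cx^ny$. Hence $B=cx^n-xA/y$. As $\gcd(A,B)=1$, it follows that $A=c'y^{n+1}$, and
\[
\omega=c\,x^n\dd y-c'y^n(x\dd y-y\dd x).
\]
After exchanging and rescaling the coordinates, this is $\F_1^n$.

\smallskip
\textbf{\textit{2.2.}} Suppose that $r=2$. Take the three invariant lines as the two axes and the line at infinity. By Lemma~\ref{lem:top}, $A$, $B$ and $xA+yB$ are monomials. So $xA$ and $yB$ are proportional, and $\omega=c\,y\,\dd x+c'x\,\dd y$. This contradicts $n\geq2$.

\smallskip
\textbf{\textit{2.3.}} Suppose that $r\geq3$. Then $m_{L'}=1$ by Corollary~\ref{cor:two}. We show that $m_{M_i}=\mu(L',t_i)$ for every $i$. Take $M_i=\{y=0\}$ and $L'=\{x=0\}$, and write $B=x\widetilde B$. By \eqref{eq:I},
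\[
(I/x)\big|_{x=0}=A\,\big(\widetilde B^2+\widetilde BA_y-A\widetilde B_y\big)\big|_{x=0}.
\]
At $y=0$ the left-hand side has order $m_{M_i}$, while $A(0,y)$ has order $\mu(L',t_i)\geq1$. This gives the equality when $m_{M_i}=1$.

Let $M_i$ be multiple. The point $o$ lies on at least three invariant lines, so it is not of type (II) and must be the focus of $M_i$. Hence $t_i$ is of type (II), and its multiplicity is $1$ because $m_{L'}=1$. Thus $\widetilde B(0,0)\neq0$ and $A$ has no linear part. The bracket is then a unit, and the equality holds again.

Summing over $i$, we obtain $3n-1=n+1$, which contradicts $n\geq2$.
\end{proof}

\begin{cor}\label{cor:deg}
{\sl A convex foliation of degree $n\geq2$ has at most one degenerate singular point. If there is one, it is the origin $O$ of a homogeneous foliation or of $\F_1^n$.}
\end{cor}

\begin{proof}
The reduced convex case is ($\mathfrak e$). The only singular point of $\F_1^n$ other than $O$ is $[0:1:0]$. There the foliation is given by $y\,\dd x-x\,\dd y-x^n\dd x$, so this point is radial.

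Let $\F$ be homogeneous. In the coordinates $\xi=1/x$, $t=y/x$, it is generated by the vector field $(G(t)-t)\partial_t-\xi\partial_\xi$. A degenerate singular point at infinity would thus be a fixed point of $G$ with multiplier $1$. By \textsc{Fatou}'s theorem \cite[\S10]{Mil06}, such a point attracts a critical point with infinite orbit. But all the critical points of $G$ are fixed, by convexity and \eqref{eq:Ihom}.
\end{proof}

\section{Flatness of the dual web of a convex pre-foliation}\label{sec:flat}

Let $\F$ be convex of degree $n\geq2$, and let $\pref=\Cc\boxtimes\F$ have degree $d\geq3$. For use in \S\ref{sec:line}, we do not yet assume that $\Cc=\{f=0\}$ is invariant. Put $K=K(\Leg\pref)$.

Let $D\subset\pd$ be an irreducible curve and let $\ell_0$ be a generic point of $D$. The line $\ell_0$ is not invariant and contains at most one singular point. If it contains one, say $s$, then $D=\check s$. Its other tangency points lie outside $\IF$, because $\IF$ consists of invariant lines.

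We use an affine chart in which $\ell_0$ has an equation $y=px-q$, and in which the point at infinity of $\ell_0$ is neither a tangency point nor a point of $\Cc$. Near $\ell_0$, the slopes of $\Leg\pref$ are the roots $x_1,\dots,x_n$ of
\[
F_0(p,q,x)=A(x,px-q)+pB(x,px-q)
\]
and the roots $x_{n+1},\dots,x_d$ of $f(x,px-q)$. Their sum $\sigma$ is holomorphic at $\ell_0$. For $i>n$ the leaves are lines, so $\kappa_i=0$.

For a tangency point $z$ of $\ell_0$, let $\theta_z$ be the sum of those $\theta_i$, $i\leq n$, for which $(x_i,px_i-q)$ tends to $z$. This is a meromorphic $1$-form near $\ell_0$. By Lemma~\ref{lem:K},
\begin{equation}\label{eq:local}
K+\sum_z\dd\theta_z\quad\text{is holomorphic at }\ell_0.
\end{equation}

For $i\leq n$, we regard $\theta_i$ as a rational form in the tangency point $(x,y)=(x_i,px_i-q)$. Then $p=g$, $\check\omega_i=g\,\dd x-\dd y$ and $\kappa_i=1/T$, where $T=T(g)$. A prime will denote the derivative in $x$ with $p,q$ fixed, and a dot will denote the derivation $X/B=\partial_x+g\partial_y$. Put
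\[
\varepsilon_1=\frac{F_0''}{2F_0'},\qquad \varepsilon_2=\frac{F_0'''}{6F_0'},\qquad \phi=\frac{f'}{f}=\frac{X(f)}{Bf},\qquad \psi=\frac{f''}{f}.
\]
Applied to $F=fF_0$, the identities $e_1(i)=F''/(2F')$ and $e_2(i)=F'''/(6F')$ give
\begin{equation}\label{eq:e}
e_1(i)=\varepsilon_1+\phi,\qquad e_2(i)=\varepsilon_2+\varepsilon_1\phi+\tfrac12\psi.
\end{equation}
We also have
\[
\dot\phi=\psi-\phi^2+T\,\frac{f_y}f,\qquad \frac{\dd f}f=\phi\,\dd x-\frac{f_y}f\,\check\omega_i.
\]
Eliminating $\psi$, we obtain $\theta_i=\widetilde\theta_i+\dd f/(2f)$, where
\begin{equation}\label{eq:tilde}
\widetilde\theta_i=\kappa_i\Big((d-2)(\varepsilon_1+\phi)\,\dd p+\big(\varepsilon_2+\varepsilon_1\phi+\tfrac12(\dot\phi+\phi^2)\big)\,\check\omega_i\Big)-\tfrac12\phi\,\dd x.
\end{equation}
The equation $f$ enters $\widetilde\theta_i$ only through the cofactor $X(f)/f$.

The next lemma gives a uniform treatment of local situations studied in \cite{MP13,Bed23,Bed24b}.

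\begin{lem}\label{lem:nondeg}
{\sl Let $z$ be a tangency point of $\ell_0$ which lies on no non-invariant component of $\Cc$. Then $\dd\theta_z$ is holomorphic at $\ell_0$ in each of the following cases:
\begin{itemize}
\item[(i)] $z$ is a regular point of $\F$;
\item[(ii)] $z$ is a non-degenerate singular point, and the linear coordinates centred at $z$ are chosen, as is always possible, so that the linear part of $B$ is $\lambda x$.
\end{itemize}}
\end{lem}

\begin{proof}
The cofactor $h=X(f)/f$ is holomorphic at $z$, and $\phi=h/B$. In case (i), $B$, $T$ and $F_0'=-BT$ do not vanish at $z$, and $\GF$ is a local biholomorphism. So \eqref{eq:tilde} is holomorphic.

In case (ii), $D=\{q=0\}$. Let $\lambda_1y+cx$ be the linear part of $-A$, so that $\lambda\lambda_1\neq0$. Up to terms of order at least $2$ in $(q,x)$,
\[
F_0=\lambda_1q+\big((\lambda-\lambda_1)p-c\big)x.
\]
Let $\tau\geq1$ be the order of $F_0(p,0,x)$ at $x=0$ for generic $p$. On the surface $F_0=0$ we can use $(p,x)$ as coordinates, and
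\[
q=a(p)\,x^\tau(1+O(x)),\qquad a(p)\neq0.
\]
If $\tau=1$, then $1-\dd a/\dd p=\lambda/\lambda_1$. If $\tau\geq2$, then $\lambda=\lambda_1$. In both cases
\[
\kappa_i=\frac{x-\partial_pq}{\partial_xq}=\frac{\lambda}{\tau\lambda_1}\,\frac{x^2}{q}\,(1+O(x)).
\]
Since $y=O(x)$, we have $B=\lambda x+O(x^2)$, $X(B)=\lambda^2x+O(x^2)$ and $X(h)=O(x)$. Therefore
\begin{align*}
\phi&=\frac{h(z)}{\lambda x}+O(1), & \dot\phi&=-\frac{h(z)}{\lambda x^2}+O\Big(\frac1x\Big),\\
\varepsilon_1&=\frac{\tau-1}{2x}+O(1), & \varepsilon_2&=\frac{(\tau-1)(\tau-2)}{6x^2}+O\Big(\frac1x\Big).
\end{align*}
None of the leading coefficients depends on $p$. Finally, $\dd x/x=\dd q/(\tau q)+O(1)\,\dd p+O(x/q)\,\dd q$. Substituting in \eqref{eq:tilde}, we get
\[
\widetilde\theta_i=c_0\,\frac{\dd q}{q}+O(x/q)\,\dd p+O(x/q)\,\dd q,\qquad c_0\in\C.
\]
Sum over the $\tau$ roots which tend to $0$. The remainder becomes a meromorphic form in $(p,q)$ with coefficients $O(|q|^{1/\tau-1})$, so it is holomorphic. Thus $\theta_z$ is the sum of a closed form and a holomorphic one.
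\end{proof}

\begin{lem}\label{lem:deg}
{\sl Suppose that $\Cc$ is invariant and that $\F$ is homogeneous or equal to $\F_1^n$. Then $K$ has at most a simple pole along the line $\check O$ dual to the origin.}
\end{lem}

\begin{proof}
In a chart centred at $O$ we have $\check O=\{q=0\}$. We will find $\gamma\in[1,2)$ and $\epsilon>0$ such that, for $p$ near a generic value, $q$ small, $i\leq n$ and $j\neq i$,
\begin{equation}\label{eq:est}
x_i=O(q),\qquad \kappa_i=O(|q|^\gamma),\qquad |x_i-x_j|\geq\epsilon|q|^\gamma.
\end{equation}
These estimates give $\theta_O=O(|q|^{1-\gamma})\,\dd p+O(|q|^{-\gamma})\,\dd q$. As $\theta_O$ is meromorphic, its coefficient of $\dd p$ is then holomorphic, and its coefficient of $\dd q$ has at most a simple pole. The lemma follows by \eqref{eq:local}.

\smallskip
\textbf{\textit{1.}} Let $\F$ be homogeneous, and take a generic line at infinity. The lowest part $\omega_n$ of $\omega$ has coprime coefficients. Let $t_1(p),\dots,t_n(p)$ be the preimages of $p$ under the associated map $G$. For generic $p$ they are finite, distinct and different from $p$. Substituting $x=q\xi$ in $F_0$, we see that
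\[
x_i=\frac{q}{p-t_i}+O(q^2)
\]
is holomorphic. Hence $\kappa_i=O(q)$.

Let $f_0$ be the lowest homogeneous part of $f$. On the line, $f=q^{\deg f_0}\big(f_0(\xi,p\xi-1)+O(q)\big)$. At $\xi=1/(p-t_i)$ the leading term is a non-zero multiple of $f_0(1,t_i)$. This is not zero for generic $p$, since $t_i$ is not constant. So \eqref{eq:est} holds with $\gamma=1$.

\smallskip
\textbf{\textit{2.}} Let $\F=\F_1^n$, in the chart of its definition. The line at infinity is not invariant, so it is not contained in $\Cc$. We have $F_0=(px-q)^n+qx^n$. Hence
\[
x_i=\frac q{p-w},\qquad \kappa_i=\frac{qw}{n(p-w)^3},
\]
where $w$ runs over the $n$-th roots of $-q$. This gives \eqref{eq:est} for $j\leq n$, with $\gamma=1+1/n$.

For $j>n$, parametrize the line by $y=w^{n+1}\xi$ and $x=w^n(w\xi-1)/p$. Let $f_0=\ini f$ for the weights $(n,n+1)$. On the line,
\[
f=w^{v(f)}\big(f_0(-1/p,\xi)+O(w)\big),
\]
and the tangency point corresponds to $\xi=-1/p+O(w)$. The monomials of $f_0$ have distinct total degrees, so $f_0(-1/p,-1/p)\neq0$ for generic $p$. This gives \eqref{eq:est} for $j>n$.
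\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Let $\pref=\Cc\boxtimes\F$ and $n=\deg\F$. Assume first that $n\geq2$. By \eqref{eq:local} and Lemma~\ref{lem:nondeg}, the poles of $K$ lie on the lines dual to the degenerate singular points. By Corollary~\ref{cor:deg} and Lemma~\ref{lem:deg}, there is at most one such line, and the pole along it is at most simple. We conclude as in \cite{Bed24a}: the canonical divisor of $\pd$ has degree $-3$, so $K=0$.

If $n=1$, then $\F$ is generated by a one-parameter group of automorphisms of $\pp$, and this group preserves $\Cc$. The dual group preserves $\Leg\Cc$, and its orbits are the leaves of $\Leg\F$. By \cite[Theorem~3.4]{Bed23}, the curvature of a regular web does not change when one adds the foliation defined by a transverse infinitesimal symmetry. Hence $K=K(\Leg\Cc)$. This is zero by Lemma~\ref{lem:K}, since for $\Leg\Cc$ all the $\kappa_i$ vanish and $\sigma$ is affine in $q$.
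\end{proof}

\section{Pre-foliations of co-degree $1$ whose associated line is not invariant}\label{sec:line}

In this section we prove Theorem~\ref{thm:line} and Corollary~\ref{cor:line}. Let $\F$ be convex of degree $n\geq2$, let $\ell=\{f=0\}$ be a non-invariant line, and put $\Gamma=\overline{\GF(\ell\setminus\Sing\F)}$. We keep the notation of \S\ref{sec:flat}, with $\Cc=\ell$ and $d=n+1$. Here $\psi=0$, so \eqref{eq:e} gives
\begin{equation}\label{eq:line}
\theta_i=\kappa_i\big((n-1)\varepsilon_1\,\dd p+\varepsilon_2\,\check\omega_i\big)+\kappa_i\phi\,\Theta,\qquad \Theta=(n-1)\,\dd p+\varepsilon_1\check\omega_i.
\end{equation}

We need an expression for $\varepsilon_1$. Differentiating $F_0=B\,(p-g)$ at a tangency point, we get
\[
F_0'=-BT,\qquad F_0''=-2\dot BT-B\,(\dot T-Tg_y).
\]
Since $T=I/B^3$ and $\dot B+Bg_y=B_x-A_y$, it follows that
\begin{equation}\label{eq:E}
\varepsilon_1=\frac{E}{2B},\qquad E=\frac{X(I)}{I}-(B_x-A_y).
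\end{equation}
By convexity, $E$ is a polynomial.

\begin{lem}\label{lem:Theta}
{\sl Suppose that $\Leg(\ell\boxtimes\F)$ is flat and that $\Gamma$ is not the line dual to a singular point. Then the restriction of $\Theta$ to $\ell$ vanishes.}
\end{lem}

\begin{proof}
Take $D=\Gamma$. All the tangency points of $\ell_0$ are regular, and only one of them, $z$, lies on $\ell$. By \eqref{eq:local} and Lemma~\ref{lem:nondeg}, $\dd\theta_z$ is holomorphic. In \eqref{eq:line} the first term is holomorphic at $z$, and $\kappa_i\phi=\dot f/(Tf)$ has a simple pole along $\ell$. So $\dd\theta_z$ has a double pole unless $\dd f\wedge\Theta$ vanishes along $\ell$.
\end{proof}

\begin{lem}\label{lem:npoints}
{\sl Suppose that $\ell$ contains exactly $r$ singular points, all non-degenerate. Then $r\leq n$ and $\deg\Gamma=n+1-r$. If $\Leg(\ell\boxtimes\F)$ is flat, then $r=n$.}
\end{lem}

\begin{proof}
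Take $\ell=\{x=0\}$ and a generic line at infinity. Then $B(0,y)$ has degree $n$, and its roots are the tangency points of $\ell$. In particular $r\leq n$. The curve $\Gamma$ is parametrized birationally by $[A:B:yB]$, evaluated at $(0,y)$. By non-degeneracy, $\gcd(A(0,y),B(0,y))$ has degree $r$. Hence $\deg\Gamma=n+1-r$.

Suppose that the web is flat and that $r<n$. Then $\Gamma$ is not a line. By Lemma~\ref{lem:Theta} and \eqref{eq:E}, we have along $\ell$
\begin{equation}\label{eq:ode}
E=2(n-1)Bg_y=2(n-1)\Big(A\,\frac{B_y}{B}-A_y\Big).
\end{equation}
Since $E$ is a polynomial, every root of $B(0,y)$ is a root of $A(0,y)$, that is, a singular point. As $r<n$, one of these roots has multiplicity $j\geq2$. Take it as the origin $s$.

The line $\ell$ is an eigendirection of the linear part of $X$ at $s$. If $s$ were not radial, \eqref{eq:Ihom} would put $\ell$ in the tangent cone of $\IF$, and $\ell$ would be invariant. So the linear part is $\lambda(x\partial_x+y\partial_y)$, with $\lambda\neq0$.

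The cofactor of an invariant line takes at $s$ the value $\lambda$ if the line contains $s$, and the value $0$ otherwise. Thus $E(s)=(\mult_s\IF-2)\lambda$. The right-hand side of \eqref{eq:ode} equals $2(n-1)(1-j)\lambda$ at $s$. This gives $\mult_s\IF<2$, contrary to ($\mathfrak b$).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
\textbf{\textit{1.}} Assume that the web is flat. If $\F$ is reduced convex, Lemma~\ref{lem:npoints} gives the conclusion. Otherwise, by Theorem~\ref{thm:class}, $\F$ is homogeneous or conjugate to $\F_1^n$. If $O\notin\ell$, then $\ell$ contains at most one singular point, which is non-degenerate by Corollary~\ref{cor:deg}. This contradicts Lemma~\ref{lem:npoints}.

There remains the case $\F=\F_1^n$ and $O\in\ell$. In the coordinates $(1/x,y/x)$, which we call $(x,y)$ again, $\omega=\dd y-y^n\dd x$ and $\ell=\{y=c\}$ with $c\neq0$. The singular points are $[1:0:0]$ and $[0:1:0]$. The tangent lines along $\ell$ have slope $c^n$, so they avoid these points and Lemma~\ref{lem:Theta} applies. But $I=ny^{2n-1}$ and $E=(n-1)y^{n-1}$. Hence $\Theta|_\ell=\frac12(n-1)c^{2n-1}\dd x\neq0$, a contradiction.

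\smallskip
\textbf{\textit{2.}} Conversely, let $\F$ be reduced convex and let $\ell$ contain $n$ singular points. These are all the tangency points of $\ell$, and they are simple. So none of them is radial, and by \eqref{eq:Ihom} each lies on exactly two invariant lines.

By Lemma~\ref{lem:npoints}, $\Gamma$ is a line $\check t$, and $t\notin\ell$ because $\ell$ is not invariant. The $n$ remaining invariant lines $L_1,\dots,L_n$ meet $\ell$ at regular points, so they pass through $t$. Hence $t$ is singular and
\begin{equation}\label{eq:polar}
\Pi_t=L_1+\dots+L_n+\ell.
\end{equation}
By \eqref{eq:local} and Lemma~\ref{lem:nondeg}, it suffices to examine $\theta_z$ when $z\in\ell$. There are two cases.

\smallskip
\textbf{\textit{2.1.}} The point $z$ is singular. Take it as origin, with $\ell=\{x=0\}$. As $z$ is non-degenerate and not radial, a single root tends to $0$. It is holomorphic and equals $q$ times a unit. Then $\kappa_i=O(q)$ and $\phi=1/x_i=O(1/q)$, while $\varepsilon_1$ and $\varepsilon_2$ are holomorphic. By \eqref{eq:line}, $\theta_z$ is holomorphic.

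\smallskip
\textbf{\textit{2.2.}} The point $z$ is regular, so that $D=\check t$. Take coordinates centred at $t$ as in Lemma~\ref{lem:nondeg}. Let $x_1$ be the root which corresponds to $z$; it is holomorphic and non-zero. By \eqref{eq:polar}, the other $n-1$ roots of $F_0$ vanish for $q=0$. Hence $\varepsilon_1=(n-1)/x_1+O(q)$, and
\[
\Theta=\frac{n-1}{x_1}\,\dd q+O(q)\,\dd p+O(q)\,\dd q.
\]
The function $\delta=x_1-x_d$ vanishes on $q=0$, and $\phi=1/\delta$. Since $\kappa_d=0$, we have
\[
\kappa_1=\kappa_1-\kappa_d=x_1\partial_q\delta+O(q).
\]
As $\kappa_1=1/T$ does not vanish, $\delta$ has a simple zero along $q=0$, and $\kappa_1\phi=x_1/q+O(1)$. By \eqref{eq:line}, $\theta_z-(n-1)\,\dd q/q$ is holomorphic.

Thus $K$ is holomorphic on $\pd$, and so $K=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:line}]
If $\Leg(\ell\boxtimes\F)$ is flat, then \eqref{eq:polar} shows that $t$ lies on exactly $n$ invariant lines and that it determines $\ell$.

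Conversely, let $t$ lie on exactly $n$ invariant lines $L_1,\dots,L_n$. Then \eqref{eq:polar} defines a line $\ell$. If $\ell$ contained $t$, it would be invariant, so some $L_i$ would occur twice in $\Pi_t$. In a chart where $L_i=\{y=0\}$ and $t=[1:0:0]$, we would have $y^2\mid A$ and therefore $y^2\mid I$, which is excluded.

So $t\notin\ell$, the line $\ell$ is not invariant, and $\Gamma=\check t$. By Lemma~\ref{lem:npoints}, $\ell$ contains $n$ singular points, and Theorem~\ref{thm:line} applies.
\end{proof}

\section*{Index of notations}

\noindent
\begin{tabular}{p{2.4cm}p{11.6cm}}
$\Leg\pref$ & dual web of $\pref$ (Introduction)\\
$\F_1^n$ & foliation defined by $y^n\dd x+x^n(x\dd y-y\dd x)$ (Introduction)\\
$\IF$, $I$, $m_L$ & inflection divisor, its equation, multiplicity of $L$ in it (\S\ref{sec:reminders})\\
$X$, $g$, $T(g)$ & vector field, slope and second derivative of the leaves (\S\ref{sec:reminders})\\
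$\mu(L,s)$ & order at $s$ of $X$ restricted to the invariant line $L$ (\S\ref{sec:reminders})\\
$\Pi_t$, $\GF$ & polar of the point $t$, \textsc{Gauss} map (\S\ref{sec:reminders})\\
$K(\W)$, $\kappa_i$, $\theta_i$ & curvature of $\W$ and the terms of Lemma~\ref{lem:K}\\
$v$, $\ini$ & lowest weight, initial form (\S\ref{sec:multiple})\\
$\theta_z$ & contribution of the tangency point $z$ (\S\ref{sec:flat})
\end{tabular}

\begin{thebibliography}{BFM14}

\bibitem[Bed23]{Bed23} S.~Bedrouni, \emph{Pre-foliations of co-degree one on $\pp$ with a flat Legendre transform}, arXiv:2309.12837 (2023).

\bibitem[Bed24a]{Bed24a} S.~Bedrouni, \emph{Platitude des tissus duaux de certains pr\'e-feuilletages convexes du plan projectif complexe}, arXiv:2405.05464 (2024).

\bibitem[Bed24b]{Bed24b} S.~Bedrouni, \emph{Le tissu dual d'un pr\'e-feuilletage convexe r\'eduit sur $\pp$ est plat}, arXiv:2411.13246 (2024).

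\bibitem[Bed26]{Bed26} S.~Bedrouni, \emph{Holomorphy of the curvature of planar webs along an invariant curve and applications to the flatness of certain webs on $\pp$}, arXiv:2606.13373 (2026).

\bibitem[BM18]{BM18} S.~Bedrouni and D.~Mar\'{\i}n, \emph{Tissus plats et feuilletages homog\`enes sur le plan projectif complexe}, Bull. Soc. Math. France \textbf{146} (2018), 479--516.

\bibitem[BM20]{BM20} S.~Bedrouni and D.~Mar\'{\i}n, \emph{Convex foliations of degree $4$ on the complex projective plane}, Math. Z. \textbf{295} (2020), 381--394.

\bibitem[BM21a]{BM21a} S.~Bedrouni and D.~Mar\'{\i}n, \emph{Classification of foliations of degree three on $\pp$ with a flat Legendre transform}, Ann. Inst. Fourier \textbf{71} (2021), 1757--1790.

\bibitem[BM21b]{BM21b} S.~Bedrouni and D.~Mar\'{\i}n, \emph{Convex foliations of degree $5$ on the complex projective plane}, Publ. Mat. \textbf{65} (2021), 409--429.

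\bibitem[BM22]{BM22} S.~Bedrouni and D.~Mar\'{\i}n, \emph{A criterion for the holomorphy of the curvature of smooth planar webs and applications to dual webs of homogeneous foliations on $\pp$}, arXiv:2209.02381 (2022).

\bibitem[BFM14]{BFM14} A.~Beltr\'an, M.~Falla Luza and D.~Mar\'{\i}n, \emph{Flat $3$-webs of degree one on the projective plane}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{23} (2014), 779--796.

\bibitem[FP15]{FP15} C.~Favre and J.~V.~Pereira, \emph{Webs invariant by rational maps on surfaces}, Rend. Circ. Mat. Palermo (2) \textbf{64} (2015), 403--431.

\bibitem[MP13]{MP13} D.~Mar\'{\i}n and J.~V.~Pereira, \emph{Rigid flat webs on the projective plane}, Asian J. Math. \textbf{17} (2013), 163--191.

\bibitem[Mil06]{Mil06} J.~Milnor, \emph{Dynamics in one complex variable}, third edition, Ann. of Math. Stud. \textbf{160}, Princeton University Press, 2006.

\bibitem[Per01]{Per01} J.~V.~Pereira, \emph{Vector fields, invariant varieties and linear systems}, Ann. Inst. Fourier \textbf{51} (2001), 1385--1405.

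\bibitem[PF24]{PF24} C.~Pracias and M.~Falla Luza, \emph{Webs generated by products of convex and homogeneous foliations on $\mathbb P^2$}, arXiv:2411.09602 (2024).

\end{thebibliography}

\end{document}
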